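\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\diag}{diag}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maximality of hyperspecial subgroups]{Maximality of hyperspecial subgroups by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a reductive group scheme over the ring of integers $k^\circ$ of a complete non-archimedean field $k$. We give a short proof that $\cG(k^\circ)$ is a maximal bounded subgroup of $\cG(k)$. The group need not be quasi-split, the valuation need not be discrete, and the residue field is arbitrary. The proof consists in making a matrix triangular in two opposite ways and comparing the results. It uses neither buildings nor the Cartan decomposition.
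\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
No compact subgroup of $\GL_n(\Q_p)$ strictly contains $\GL_n(\Z_p)$. This property is shared by the groups of integral points of all reductive group schemes, known as \emph{hyperspecial} subgroups. It is most familiar from the representation theory of $p$-adic groups, but it is also needed over fields that are neither locally compact nor discretely valued. For instance, it enters Guo's proof of the Grothendieck--Serre conjecture over valuation rings \cite{Guo}. In this note we derive it, in that generality, from an observation on triangular matrices.

\subsection{Statement of the results}
Fix a field $k$, complete for a non-trivial non-archimedean absolute value, and write $k^\circ$ for its valuation ring and $\tilde{k}$ for its residue field. Fix also a reductive $k^\circ$-group $\cG$, that is, a smooth affine group scheme with connected reductive geometric fibres, and write $G$ for its generic fibre.

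\begin{theorem} \label{thm:main}
The group $\cG(k^\circ)$ is maximal among the bounded subgroups of $G(k)$.
\end{theorem}

We obtain it from a criterion that involves a single coset of $\cG(k^\circ)$.

\begin{theorem} \label{thm:criterion}
Let $g \in G(k)$. Suppose that, for every $x \in \cG(k^\circ)$, the set $\{(xg)^m : m \ge 1\}$ is bounded. Then $g \in \cG(k^\circ)$.
\end{theorem}

\subsection{}
For Chevalley groups over $p$-adic fields, Theorem \ref{thm:main} goes back to Bruhat \cite{Bruhat}; see also \cite{IM}. The general case belongs to the theory of buildings of Bruhat--Tits and Rousseau \cite{BTI, BTII, Rousseau}.

Both theorems follow quickly from the Cartan decomposition whenever the latter is at hand, so what we offer is a proof rather than a new statement. Alper, Halpern-Leistner and Heinloth \cite{AHH} establish that decomposition without buildings, by extending and deforming equivariant torsors on a regular surface. Their theorem concerns discrete valuations only.

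The closest work is that of Maculan \cite{Maculan}, who proves Theorem \ref{thm:main} in full without buildings. For quasi-split groups, he reduces to the semi-simple case and identifies $\cG(k^\circ)$ with the stabiliser of a metric on the anti-canonical bundle of the flag variety. For the other groups, he places a given bounded subgroup inside a suitable one over a larger field, using holomorphically convex envelopes and maximally complete extensions.

\subsection{} \label{par:model}
The idea of the present proof is best seen for $\cG = \SL_n$. Let $g$ be as in Theorem \ref{thm:criterion}.
\begin{enumerate}
\item For every $x \in \SL_n(k^\circ)$ the powers of $xg$ are bounded, so the characteristic polynomial of $xg$ has integral coefficients.
\item \smallskip Row operations give $x_+, x_- \in \SL_n(k^\circ)$ such that $b_+ = x_+ g$ is upper triangular and $b_- = x_- g$ is lower triangular. The diagonal entries of each of these matrices are integral by (1) and have product $1$, so they are units.
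\item \smallskip The matrix $b_- b_+^{-1} = x_- x_+^{-1}$ is integral. Gaussian elimination recovers its two triangular factors, and the pivots are units by (2). Hence $b_-$ is integral, and so is $g$.
\end{enumerate}

\subsection{}
For a general $\cG$, the upper and lower triangular matrices are replaced by two opposite Borel subgroups. These exist over $k^\circ$ if $\tilde{k}$ is finite. If $\tilde{k}$ is infinite, we take them over an algebraic closure of $k$. This is allowed because the conclusion of step (1) is a bound on finitely many regular functions of $x$, and such a bound survives extension of scalars.

Thus no bounded subgroup has to be constructed over the larger field. The metrised line bundle, the Schubert varieties, the boundedness of the stabiliser, the separate treatment of tori and of the centre, and the appendix on Banach algebras in \cite{Maculan} all become unnecessary. In exchange we use the classical fact that a split reductive group has a faithful representation over its base ring.

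\subsection{}
Several ingredients are borrowed. From \cite{Maculan} we keep the use of Lang's theorem for finite residue fields and of the density of rational points for infinite ones. Lemmas \ref{lem:Iwasawa} and \ref{lem:maximum}, which we prove below, are forms of Propositions 4.1--4.2 and 6.3 there; the second is related to the \emph{sch\'emas \'etoff\'es} of \cite[1.7]{BTII}. Lemma \ref{lem:Gauss} is the matrix form of a well-known property of the affine Grassmannian: the two opposite semi-infinite orbits through the base point meet nowhere else (\emph{cf.} \cite[\S 3]{MV}). Unboundedness is also detected through eigenvalues in Prasad's proof \cite{Prasad} of the Bruhat--Tits--Rousseau theorem on anisotropic groups.

\subsection{Organisation of the paper}
Section \ref{sec:notation} lists the standard results on which we rely. Section \ref{sec:main} derives Theorem \ref{thm:main} from Theorem \ref{thm:criterion}. Section \ref{sec:facts} contains four short lemmas, and section \ref{sec:criterion} uses them to carry out the three steps of paragraph \ref{par:model}.

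\section{Notations, reminders and definitions} \label{sec:notation}

\subsection{Notations and conventions}
\begin{itemize}
\item $K$ is an algebraic closure of $k$, with the absolute value extending that of $k$. Its valuation ring $K^\circ$ is henselian, as is $k^\circ$, and its residue field $\tilde{K}$ is an algebraic closure of $\tilde{k}$.
\item \smallskip A matrix or a polynomial over $K$ is \emph{integral} if its coefficients lie in $K^\circ$.
\item \smallskip A subscript denotes base change, and $K[G]$ is the algebra of regular functions on $G_K$.
\end{itemize}

\subsection{Reminders}
\begin{enumerate}[(R1)]
\item (Hensel's lemma.) For a smooth scheme over a henselian local ring, every rational point of the special fibre lifts to a section \cite[18.5.17]{EGA4}.

\item \smallskip (Lang's theorem.) Over a finite field, a homogeneous space under a smooth connected affine group has a rational point \cite[16.5]{Borel}. This is of course also true over an algebraically closed field.

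\item \smallskip If $M$ is a connected reductive group over an infinite field $\kappa$, then $M(\kappa)$ is Zariski-dense in $M_{\bar{\kappa}}$ \cite[18.3]{Borel}.

\item \smallskip Let $R$ be $k^\circ$ or $K^\circ$. The Borel subgroups of $\cG_R$ are parametrised by a smooth projective $R$-scheme $\Bor(\cG_R)$, whose fibres are homogeneous under those of $\cG_R$. If $\cB$ is a Borel subgroup of $\cG_R$, the map $\cG_R \to \Bor(\cG_R)$, $g \mapsto g \cB g^{-1}$, is a $\cB$-torsor \cite[XXII, 5.8.3]{SGA3}. Moreover $\cB$ has an \emph{opposite}, that is, a Borel subgroup whose intersection with $\cB$ is a maximal torus \cite[XXII, 5.9.7 and 5.9.2]{SGA3}.

\item \smallskip As $K^\circ$ is strictly henselian, $\cG_{K^\circ}$ and its maximal tori are split \cite[XXII, \S 2]{SGA3}. Like any split reductive group over a ring, $\cG_{K^\circ}$ then has the following two properties. Its unit section lies in an open subscheme, the \emph{big cell}, isomorphic to $\A^d \times \Gm^r$ for some $d, r$ \cite[XXII, 4.1.2]{SGA3}. It is isomorphic to a closed subgroup scheme of a general linear group (\cite[1.4.5]{BTII} applied over $\Z$, or \cite[Theorem 1.1]{Gille}).
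\end{enumerate}

\subsection{Definitions} \label{par:bounded}
We call $S \subset G(k)$ \emph{bounded} if some closed immersion $G \to \A^N_k$ sends it into $(k^\circ)^N$. Every $f \in K[G]$ is a polynomial in the $N$ coordinates, so $|f|$ is then bounded on $S$.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

Take Theorem \ref{thm:criterion} for granted until section \ref{sec:criterion}. The group $\cG(k^\circ)$ is bounded, since $\cG$ is a closed subscheme of an affine space over $k^\circ$. Let $H \supset \cG(k^\circ)$ be a bounded subgroup of $G(k)$ and let $g \in H$. For every $x \in \cG(k^\circ)$, the powers of $xg$ lie in $H$. Theorem \ref{thm:criterion} gives $g \in \cG(k^\circ)$. \qed

\section{Some preliminary facts} \label{sec:facts}

\subsection{Triangular matrices}
The whole argument rests on the first of the next two lemmas.

\begin{lemma} \label{lem:Gauss}
Let $l, u \in \GL_n(K)$ be respectively lower and upper triangular, with diagonal entries of absolute value $1$. If $lu$ is integral, then so are $l$ and $u$.
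\end{lemma}

\begin{proof}
Since $(lu)_{i1} = l_{i1} u_{11}$ and $(lu)_{1j} = l_{11} u_{1j}$, the first column of $l$ and the first row of $u$ are integral. Let $l'$, $u'$ be obtained from $l$, $u$ by deleting the first row and the first column. The entries of $l'u'$ are the $(lu)_{ij} - l_{i1} u_{1j}$ with $i, j \ge 2$, so $l'u'$ is integral. We conclude by induction on $n$.
\end{proof}

\begin{lemma} \label{lem:embedding}
Let $\cB^+$, $\cB^-$ be opposite Borel subgroups of $\cG_{K^\circ}$. There is a closed immersion of group schemes $\rho \colon \cG_{K^\circ} \to \SL_{n, K^\circ}$ sending $\cB^+(K)$ to upper triangular matrices and $\cB^-(K)$ to lower triangular ones.
\end{lemma}

\begin{proof}
Embed $\cG_{K^\circ}$ in some $\SL_{n, K^\circ}$ using (R5) and the map $a \mapsto \diag(a, \det a^{-1})$. The torus $\cT = \cB^+ \cap \cB^-$ is split, so $(K^\circ)^n$ is the direct sum of its weight spaces, which are free because $K^\circ$ is local. Take a basis $e_1, \dots, e_n$ of $(K^\circ)^n$ made of weight vectors. Order it so that the weights satisfy $\lambda(\chi_1) \ge \dots \ge \lambda(\chi_n)$, where $\lambda$ is a linear form that is positive on the roots of $\cB^+$.

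An element of the root group $U_\alpha(K)$ sends $e_j$ to the sum of $e_j$ and of vectors of weights $\chi_j + m \alpha$ with $m \ge 1$ \cite[27.2]{Humphreys}. In our basis it is therefore upper triangular if $\alpha$ is a root of $\cB^+$, and lower triangular if $\alpha$ is a root of $\cB^-$. Finally, $\cB^\pm(K)$ is generated by its root groups and by $\cT(K)$, which acts diagonally.
\end{proof}

\subsection{The Iwasawa decomposition}
The following takes the place of row operations.

\begin{lemma} \label{lem:Iwasawa}
Let $F$ be $k$ or $K$, and suppose that its residue field is finite or algebraically closed. Then $\cG_{F^\circ}$ has a Borel subgroup. For every such subgroup $\cB$ and every $g \in G(F)$, there is $x \in \cG(F^\circ)$ with $xg \in \cB(F)$.
\end{lemma}

\begin{proof}
By (R1) and (R2), a smooth $F^\circ$-scheme has a section as soon as its special fibre is homogeneous under a smooth connected affine group. This applies to $\Bor(\cG_{F^\circ})$, whence the first assertion.

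As $\Bor(\cG_{F^\circ})$ is projective, its $F$-point $g \cB_F g^{-1}$ extends to an $F^\circ$-point. The fibre of $\cG_{F^\circ} \to \Bor(\cG_{F^\circ})$ over the latter is a $\cB$-torsor, so it too has a section $y$. Both $y$ and $g$ are $F$-points of this torsor, hence $y^{-1} g \in \cB(F)$.
\end{proof}

\subsection{Size of regular functions}
When the residue field is infinite, bounds pass from $k^\circ$-points to $K^\circ$-points.

\begin{lemma} \label{lem:maximum}
Suppose $\tilde{k}$ infinite and let $f \in K[G]$. If $|f| \le 1$ on $\cG(k^\circ)$, then $|f| \le 1$ on $\cG(K^\circ)$.
\end{lemma}

\begin{proof}
Let $y \in \cG(K^\circ)$ with $f(y) \ne 0$, and let $\Omega \subset \cG_{K^\circ}$ be the translate by $y$ of the big cell. On $\Omega_K$, in the coordinates given by $\Omega \simeq \A^d \times \Gm^r$, the function $f$ is a non-zero Laurent polynomial. Let $c$ be a coefficient of largest absolute value. Then $f/c$ is a regular function on $\Omega$, so $|f(y)| \le |c|$.

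The reduction of $f/c$ is not zero, so it is invertible on a non-empty open subset of $\Omega_{\tilde{K}}$. By (R3) this subset contains a point of $\cG(\tilde{k})$, which by (R1) lifts to some $x \in \cG(k^\circ)$. Since $\Omega$ is open and $K^\circ$ is local, $x$ lies in $\Omega(K^\circ)$, and $f(x)/c$ is a unit. Hence $|f(y)| \le |c| = |f(x)| \le 1$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}} \label{sec:criterion}

Set $F = k$ if $\tilde{k}$ is finite, and $F = K$ otherwise. By Lemma \ref{lem:Iwasawa} and (R4), $\cG_{F^\circ}$ has two opposite Borel subgroups $\cB^+$ and $\cB^-$. Let $\rho$ be the embedding given by Lemma \ref{lem:embedding} for their base changes to $K^\circ$.

\subsection{} \label{par:step1}
We claim that the characteristic polynomial of $\rho(xg)$ is integral for every $x \in \cG(F^\circ)$. For $x \in \cG(k^\circ)$, the entries of $\rho(xg)^m$ are bounded independently of $m \ge 1$, by the hypothesis and paragraph \ref{par:bounded}. The eigenvalues of $\rho(xg)$ thus have absolute value at most $1$, and the claim holds for such $x$. If $\tilde{k}$ is finite there is nothing more to prove. If $\tilde{k}$ is infinite, apply Lemma \ref{lem:maximum} to the coefficients of the characteristic polynomial of $\rho(xg)$, which are regular functions of $x \in G_K$.

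\subsection{}
By Lemma \ref{lem:Iwasawa} there are $x_+, x_- \in \cG(F^\circ)$ with $x_\pm g \in \cB^\pm(F)$. The matrices
\[ b_+ = \rho(x_+ g), \qquad b_- = \rho(x_- g) \]
are respectively upper and lower triangular. The diagonal entries of each of them are the roots of its characteristic polynomial, so they lie in $K^\circ$ by paragraph \ref{par:step1}. As $\det b_\pm = 1$, they all have absolute value $1$.

\subsection{}
The product $b_- b_+^{-1} = \rho(x_- x_+^{-1})$ is integral. By Lemma \ref{lem:Gauss} so is $b_-$, and hence so is $\rho(g) = \rho(x_-^{-1})\, b_-$.

Since $\rho$ is a closed immersion, every regular function on $\cG$ is an integral polynomial in the entries of $\rho$. Its value at $g$ therefore lies in $K^\circ \cap k = k^\circ$. This means that $g \in \cG(k^\circ)$, which proves Theorem \ref{thm:criterion} and with it Theorem \ref{thm:main}. \qed

\begin{remark}
Completeness served only to ensure that $k^\circ$ is henselian. Both theorems thus hold, with the same proof, for any field that is henselian for a non-trivial non-archimedean absolute value.
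\end{remark}

\end{document}
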